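\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{CorD}{Corollary D}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\NB}{\mathbf{N}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\Fq}{\overline{\mathbb{F}}_q}
\newcommand{\lam}{\lambda}
\renewcommand{\emptyset}{\varnothing}

\title[Canonical McKay bijections at the prime $3$]{A short construction of
canonical McKay bijections at the prime $3$ for symmetric, general linear
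and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giannelli, Tent and Tiep proved that symmetric groups, and finite general
linear and unitary groups in characteristic other than $3$, admit canonical
McKay bijections at the prime $3$ which preserve fields of values. We give a
short proof that treats the three families at once. Compatibility with
restriction, in the symmetric case, is read off from exterior powers of the
standard module.
\end{abstract}

\maketitle

\section{Introduction}

Given a finite group $G$ and a prime $p$, write $\Irr_{p'}(G)$ for the set of
irreducible characters of $G$ whose degree is not divisible by $p$. By the
\emph{McKay conjecture}, now a theorem \cite{CS}, this set has the same size
as $\Irr_{p'}(\NB_G(P))$ for $P\in\Syl_p(G)$. As a rule there is no preferred
bijection between the two sets, and often none that commutes with
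$\Gamma=\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$. For symmetric, general
linear and unitary groups, canonical bijections were found at $p=2$ in
\cite{GKNT}, and at $p=3$ by Giannelli, Tent and Tiep \cite{GTT}. Our purpose
is to give short proofs of the four main results of \cite{GTT}.

As in that paper, a bijection is called \emph{canonical} when it is given by
an explicit rule whose outcome depends only on $P$. The equivariance and
restriction properties obtained in \cite{GTT} are included in the statements.

\begin{thmA}
Let $n\geq1$ and $P\in\Syl_3(\fS_n)$. There is a canonical bijection
$\Phi\colon\Irr_{3'}(\fS_n)\to\Irr_{3'}(\NB_{\fS_n}(P))$, which commutes with
$\Gamma$ and with all automorphisms of $\fS_n$ that stabilize $P$. If no
$3$-adic digit of $n$ equals $2$, then $\Phi(\chi)$ is a constituent of the
restriction of $\chi$, for every $\chi$.
\end{thmA}

The last assertion rests on the next result, which is stated in \cite{GTT} for
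odd primes.

\begin{thmB}
Let $p$ be a prime, $k\geq1$ and $H=\fS_{p^{k-1}}\wr\fS_p$. For
$\chi\in\Irr_{p'}(\fS_{p^k})$, the restriction $\chi{\downarrow_H}$ has
exactly one irreducible constituent $\chi^*$ of $p'$-degree, counting
multiplicities. The map $\chi\mapsto\chi^*$ is a bijection onto
$\Irr_{p'}(H)$.
\end{thmB}

For matrices in characteristic $p$, let $F_p$ be the map
$(x_{ij})\mapsto(x_{ij}^p)$ and let $\tau$ be the transpose-inverse map.

\begin{thmC}
Let $q$ be a power of a prime $p\neq3$, let $G$ be $\GL_n(q)$ or $\GU_n(q)$,
and let $P\in\Syl_3(G)$. There is a canonical bijection
$\Phi\colon\Irr_{3'}(G)\to\Irr_{3'}(\NB_G(P))$, which commutes with $\Gamma$
and with the stabilizer of $P$ in $\mathrm{Inn}(G)\langle F_p,\tau\rangle$.
\end{thmC}

\begin{CorD}
In Theorems A and C, the characters $\chi$ and $\Phi(\chi)$ have the same
field of values.
\end{CorD}

The maps of \cite{GTT} are composites of character correspondences along
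chains of subgroups. Separate constructions are needed there for $\fS_{3^k}$,
$\fS_{2\cdot3^k}$ and $\fS_n$, for the two residues of $q$ modulo $3$, and for
odd dimensions. Here we label the characters of $G$ and of $\NB_G(P)$ directly
by a single set. On the global side this takes one count of hooks
(Lemma~\ref{degree}), and on the local side one explicit homomorphism
(Lemma~\ref{pi}). No result of \cite{GTT}, no earlier classification of the
characters of $3'$-degree, and no case of the McKay equality is assumed. We do
not claim that our maps coincide with those of \cite{GTT}.

Several of the ideas have a history. Counting hooks to find the characters of
$p'$-degree is due to Macdonald \cite{Mac} and Olsson \cite{Olsson}, and the
description \eqref{Nk} of Sylow normalizers is also in \cite{Olsson}. The
closest precedent is the labelling of both sides by multipartitions that Fong
\cite{Fong} used for $\fS_n$, based on core towers and on the structure of
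$\NB_{\fS_n}(P)/P'$; see also \cite[Section 2]{BN}. We extend that scheme to
the three families, but take successive $3^k$-cores, as in
\cite[Section 2]{G}, and order the runners of the abacus by their last beads,
as in \cite{Richards}. This is what makes the labels compatible with
restriction. Conjugating some components of a quotient is a device from
\cite{Rouquier,Evseev}, and a similar sign occurs in \cite{GTT}. Finally, the
multiplicities behind Theorem~B are known as hook coefficients of plethysms
\cite{LR}.

\section{Preliminaries}

\subsection{Characters of wreath products}\label{wreath}

For a set $I$, let $\PC(I,a)$ be the set of functions $\mu$ from $I$ to
partitions with $\sum_i|\mu(i)|=a$. Let $L$ be a finite group. If an
$L$-module $W$ affords $\theta$, then $L\wr\fS_b$ acts on $W^{\otimes b}$,
with $\fS_b$ permuting the factors; we write $\tilde\theta$ for this
character. By \cite[4.3.34]{JK}, the map
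\begin{equation}\label{wr}
\mu\longmapsto\Bigl(\bigotimes_{\theta\in\Irr(L)}
\tilde\theta\cdot\chi^{\mu(\theta)}\Bigr)
\Big\uparrow_{\prod_\theta L\wr\fS_{|\mu(\theta)|}}^{L\wr\fS_a}
\end{equation}
is a bijection $\PC(\Irr(L),a)\to\Irr(L\wr\fS_a)$. The formula shows that it
commutes with automorphisms of $L$. It also commutes with $\Gamma$, because
characters of symmetric groups are rational.

\subsection{Cores and quotients}\label{cores}

We use the abacus \cite[Section 2.7]{JK}. A partition $\kappa$ has beads at
the integers $\kappa_i-i$ for $i\geq1$. Given $f\geq1$, the runners are the
residue classes modulo $f$, and pushing the beads along the runners towards
$-\infty$ produces the $f$-core of $\kappa$.

Take the largest bead of the core on each runner, list these beads as
$b_0>\dots>b_{f-1}$, and call the runner through $b_\ell$ \emph{runner
$\ell$}. The \emph{$f$-quotient} of $\kappa$ will be the $f$-tuple whose
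component $\ell$ is the partition displayed by $\kappa$ on runner $\ell$,
conjugated if $\ell$ is odd. (The conjugation is needed only for the outer
automorphism of $\fS_6$.) The numbering depends only on the core, so the usual
facts remain valid:
\begin{enumerate}
\item[(a)] Taking core and quotient is a bijection from partitions to pairs
consisting of an $f$-core and an $f$-tuple of partitions.
\item[(b)] If the quotient has total size $w$, then the core has size
$|\kappa|-fw$, and exactly $w$ hooks of $\kappa$ have length divisible by $f$.
\item[(c)] If $f\mid f'$, then $\kappa$ and its $f'$-core have the same
$f$-core.
\end{enumerate}

The next lemma is known; compare \cite[Section 2]{G}.

\begin{lemma}\label{rim}
Suppose that $\kappa$ has $f$-core $\gamma$, and that its $f$-quotient is a
single box in component $\ell$. Then $\chi^\gamma\otimes\chi^{(f-\ell,1^\ell)}$
is a constituent of $\chi^\kappa{\downarrow_{\fS_{|\gamma|}\times\fS_f}}$.
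\end{lemma}

\begin{proof}
We obtain $\kappa$ from $\gamma$ by moving the bead $b_\ell$ to $b_\ell+f$.
The bead passes one position on each runner $i\neq\ell$, and this position is
occupied exactly when $b_i>b_\ell$. Hence $\kappa\smallsetminus\gamma$ is a rim
hook with $\ell+1$ rows. Write $i$ in the rightmost box of its $i$-th row, and
$1$ in all other boxes. This is a Littlewood--Richardson filling of type
$(f-\ell,1^\ell)$.
\end{proof}

\subsection{Characters of the three families}\label{labels}

From now on $G=G_n$ is $\GL_n(q)$, $\GU_n(q)$ or $\fS_n$, where $q$ is a power
of a prime $p\ne3$, and $Q$ is $q$, $-q$ or $1$ respectively. We put $G_0=1$.
In the first two cases let
\[
M_d=\{t\in\Fq^\times\mid t^{Q^d}=t\},\qquad [i]=Q^i-1.
\]
For $\fS_n$ let $M_d=1$ and $[i]=i$. Let $X$ be the direct limit of the cyclic
groups $\Irr(M_d)$, embedded in one another through the norm maps. Let
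$\Sigma$ be the set of orbits of $\xi\mapsto\xi^Q$ on $X$, and write $d(s)$
for the size of $s\in\Sigma$. Thus $\Sigma$ is a single point for $\fS_n$.

A \emph{label} is a function $\lam$ from $\Sigma$ to partitions of finite size
$\|\lam\|=\sum_sd(s)|\lam(s)|$. Its \emph{hook lengths} are the numbers
$d(s)h$, with multiplicity, where $s\in\Sigma$ and $h$ runs over the hook
lengths of $\lam(s)$. We quote two standard facts.

First, $\Irr(G)=\{\chi^\lam\mid\|\lam\|=n\}$, with distinct labels giving
distinct characters, and
\begin{equation}\label{hook}
\chi^\lam(1)=\frac{[1][2]\cdots[n]}{\prod_h[h]}
\quad\text{up to sign and a power of $Q$},
\end{equation}
where $h$ runs over the hook lengths of $\lam$. See \cite[2.3.21]{JK},
\cite[Chapter IV, Section 6]{MacBook} and \cite[Sections 4 and 5]{TV}. We
follow the convention in which the trivial character has the partition $(n)$.

Second, let $\Gamma$ act on $X$ through character values. For the matrix
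groups, let $F_p$ and $\tau$ act on $X$ by $\xi\mapsto\xi^p$ and
$\xi\mapsto\xi^{-1}$, and on characters of $G$ by composition. For each of
these operators $\sigma$ we have
\begin{equation}\label{action}
(\chi^\lam)^\sigma=\chi^{\lam^\sigma},\qquad\text{where }
\lam^\sigma(s^\sigma)=\lam(s).
\end{equation}
See \cite[Section 2]{SV} and the proof of \cite[Theorem 5.3]{GKNT}.

\section{A global bijection}

Let $e\in\{1,2\}$ be the order of $Q$ modulo $3$, put $E_k=e3^k$, and write
\[
n=r+em,\qquad m=\sum_{k\geq0}a_k3^k,\qquad 0\leq r<e,\quad 0\leq a_k\leq2.
\]
Let $\Sigma_e=\{s\in\Sigma: d(s)\mid e\}$ and
$\HC_k=\{(s,\ell): s\in\Sigma_e,\ 0\leq\ell<E_k/d(s)\}$. The set that will
label both sides of the McKay bijection is
\[
\Omega=\Irr(G_r)\times\prod_{k\geq0}\PC(\HC_k,a_k).
\]
Put $f_{k,s}=E_k/\gcd(E_k,d(s))$. The \emph{$E_k$-core} of a label $\lam$ is
the label $\lam_k$ whose value at $s$ is the $f_{k,s}$-core of $\lam(s)$.

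\begin{lemma}\label{degree}
The character $\chi^\lam\in\Irr(G)$ has $3'$-degree if and only if $\lam$ is
supported on $\Sigma_e$ and $\|\lam_k\|<E_k$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Let $w_{k,s}$ be the size of the $f_{k,s}$-quotient of $\lam(s)$. Now $E_k$
divides $d(s)h$ exactly when $f_{k,s}$ divides $h$. So by (b), the number of
hook lengths of $\lam$ divisible by $E_k$ is $w_k=\sum_sw_{k,s}$, and
\begin{equation}\label{defect}
n-E_kw_k=\|\lam_k\|+\sum_s\bigl(\lcm(E_k,d(s))-E_k\bigr)w_{k,s}\ \geq\ 0.
\end{equation}
Let $\nu$ be the $3$-adic valuation. We have $\nu([i])=0$ if $e\nmid i$, and
$\nu([ej])=\nu([e])+\nu(j)$. In other words $\nu([i])$ is the sum of $c_k$
over all $k$ with $E_k\mid i$, where $c_0=\nu([e])$ and $c_k=1$ for $k\geq1$.
Hence \eqref{hook} gives
\[
\nu(\chi^\lam(1))=\sum_{k\geq0}c_k\bigl(\lfloor n/E_k\rfloor-w_k\bigr).
\]
Every bracket is non-negative by \eqref{defect}. Also $c_0>0$ except for
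$\fS_n$, where $w_0=n$. So $\chi^\lam$ has $3'$-degree if and only if the
quantity \eqref{defect} is less than $E_k$ for every $k\geq0$.

If $\lam(s)\neq\emptyset$ for some $s\notin\Sigma_e$, this fails at $k=0$.
Indeed $d(s)>e$ and $\lcm(e,d(s))\geq2e$, while $\lam_0(s)\neq\emptyset$ or
$w_{0,s}>0$. If $\lam$ is supported on $\Sigma_e$, then \eqref{defect} is just
$\|\lam_k\|$.
\end{proof}

For a label supported on $\Sigma_e$, the $f_{k,s}$-quotients of its values
together form a function from $\HC_k$ to partitions, which we call its
\emph{$E_k$-quotient}.

\begin{proposition}\label{global}
For $\chi^\lam\in\Irr_{3'}(G)$, let $\mu_k$ be the $E_k$-quotient of
$\lam_{k+1}$. Then $\chi^\lam\mapsto(\chi^{\lam_0};\mu_0,\mu_1,\dots)$ is a
bijection $\Irr_{3'}(G)\to\Omega$.
\end{proposition}

\begin{proof}
By Lemma~\ref{degree} and \eqref{defect}, $\|\lam_k\|$ is the remainder of $n$
modulo $E_k$. By (c), $\lam_k$ is the $E_k$-core of $\lam_{k+1}$. Thus
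$\|\lam_0\|=r$ and $\mu_k$ has size $a_k$, so the map takes values in
$\Omega$.

Conversely, take $(\chi^{\lam_0};\mu_0,\mu_1,\dots)\in\Omega$. As $r\leq1$, the
label $\lam_0$ is supported on $\Sigma_e$. Suppose that $\lam_k$ has been
recovered, supported on $\Sigma_e$ and of size $r+\sum_{i<k}a_iE_i$. This size
is less than $E_k$, so $\lam_k$ is its own $E_k$-core. By (a) there is a unique
label $\lam_{k+1}$ supported on $\Sigma_e$ with $E_k$-core $\lam_k$ and
$E_k$-quotient $\mu_k$. The sequence stabilizes at a label $\lam$ of size $n$,
whose $E_k$-core is $\lam_k$ by (c). By Lemma~\ref{degree}, $\chi^\lam$ has
$3'$-degree, and it is the unique preimage.
\end{proof}

\section{A local bijection}

\subsection{The Sylow normalizer}\label{model}

We first choose coordinates in which the normalizer consists of monomial
matrices, by the standard method of twisting the Frobenius map. The groups
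$\GL_n(q)$ and $\GU_n(q)$ are the fixed points in $\GL_n(\Fq)$ of $F=F_q$ and
$F=F_q\tau$ respectively, where $F_q$ raises entries to the power $q$. Let
$\rho$ be the permutation matrix of $(1,2)(3,4)\cdots(2m-1,2m)$ if $e=2$, and
let $\rho=1$ if $e=1$. By the Lang--Steinberg theorem there is a matrix $g$
with $g^{-1}F(g)=\rho$, and we identify $G$ with
\[
g^{-1}Gg=\{x\in\GL_n(\Fq)\mid F(x)=\rho x\rho\}.
\]
The possible choices of $g$ form the coset $Gg$, which contains $F_p(g)$ and
$\tau(g)$. Up to inner automorphisms, the identification is therefore unique
and commutes with $F_p$ and $\tau$.

A diagonal matrix $D$ times a permutation matrix $z$ now lies in $G$ exactly
when $D^Q=\rho D\rho$ and $z$ commutes with $\rho$. So the monomial matrices in
$G$ form the group
\[
M=(K\wr\fS_m)\times G_r,\qquad K=T\rtimes\fS_e,
\]
where $T=M_1$ if $e=1$, and $T=\{\mathrm{diag}(t,t^Q)\mid t\in M_2\}$ if $e=2$.
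We identify $T$ with $M_e$ through the first entry. Then $\Sigma_e$ is the set
of $K$-orbits on $\Irr(T)$. For $G=\fS_n$ we put $T=K=1$ and $M=G$.

Let $P_0$ be the Sylow $3$-subgroup of $T$, and define
\[
P_k=P_{k-1}\wr C_3\leq K\wr\fS_{3^k},\qquad
N_k=\NB_{K\wr\fS_{3^k}}(P_k),\qquad P=\prod_kP_k^{a_k}\leq M.
\]
Then $P\in\Syl_3(G)$, since
$\nu(|G|)=\sum_{i\leq n}\nu([i])=mc_0+\nu(m!)=\nu(|P|)$.

\begin{lemma}\label{norm}
We have $\NB_G(P)=G_r\times\prod_kN_k\wr\fS_{a_k}$. Moreover $N_0=K$, and for
$k\geq1$
\begin{equation}\label{Nk}
N_k=\{(x_1,x_2,x_3;z)\in N_{k-1}\wr\fS_3\mid
x_1\equiv x_2\equiv x_3 \bmod P_{k-1}\}.
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\NB_G(P)\leq M$ for the matrix groups. If $x\in P$ is not
diagonal, then its underlying permutation has at least $e$ cycles of length at
least $3$, so $x-1$ has rank at least $2e$. The diagonal subgroup $P_0^m$ of
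$P$ is therefore generated by the $x\in P$ with $\mathrm{rank}(x-1)\leq e$, and
so it is normal in $\NB_G(P)$. It acts on the $n$ coordinate lines by distinct
characters, because $P_0\neq1$, $r\le 1$, and $3\nmid Q-1$ when $e=2$. Hence
$\NB_G(P)$ permutes these lines.

The normalizer of $P$ in $K\wr\fS_m$ permutes the orbits of $P$ on
$\{1,\dots,m\}$, of which $a_k$ have size $3^k$. As $P$ is a direct product
with one factor for each orbit, the first assertion follows.

Clearly $N_0=K$. For $k\geq1$, the usual formula for the derived subgroup of a
wreath product reads
\begin{equation}\label{derived}
P_k'=\{(x_1,x_2,x_3)\in P_{k-1}^3\mid x_1x_2x_3\in P_{k-1}'\}.
\end{equation}
So $P_k'$ has the same three orbits on $\{1,\dots,3^k\}$ as $P_{k-1}^3$. The
group $N_k$ permutes them, and so normalizes the kernel $P_{k-1}^3$ of the
action of $P_k$ on them. Thus $\fS_3\leq N_k\leq N_{k-1}\wr\fS_3$. Finally,
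$(x_1,x_2,x_3)\in N_{k-1}^3$ normalizes $P_k$ exactly when its commutator with
a generator of $C_3$ lies in $P_{k-1}^3$. This is the congruence in \eqref{Nk}.
\end{proof}

\subsection{Characters of the normalizer}

Put $L_k=K\times\fS_3^k=A_k\rtimes U_k$, where $A_k=T\times C_3^k$ is abelian
and $U_k=\fS_e\times\fS_2^k$ is a $2$-group.

\begin{lemma}\label{pi}
There are surjective homomorphisms $\pi_k\colon N_k\to L_k$ with kernel $P_k'$,
defined by $\pi_0=\mathrm{id}$ and
\[
\pi_k(x_1,x_2,x_3;z)=(y_1y_2y_3u,\,z),
\]
where $\pi_{k-1}(x_i)=y_iu$ with $y_i\in A_{k-1}$ and $u\in U_{k-1}$.
\end{lemma}

\begin{proof}
By induction, $P_{k-1}$ is the full preimage under $\pi_{k-1}$ of the Sylow
$3$-subgroup of $A_{k-1}$. So the congruence in \eqref{Nk} says precisely that
the $\pi_{k-1}(x_i)$ have a common component $u$ and that the $y_i$ have a
common $3'$-part. Thus $\pi_k$ is defined, and it is a homomorphism because
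$A_{k-1}$ is abelian.

Cubing is a bijection on the $3'$-elements of $A_{k-1}$. Hence $y_1y_2y_3$
takes every value in $A_{k-1}$, and $\pi_k$ is onto. For the same reason,
$y_1y_2y_3=1$ forces the $y_i$ to be $3$-elements. So the kernel is the group
\eqref{derived}.
\end{proof}

The choice of $\fS_2$ inside $\fS_3$ has no effect on characters. Indeed,
conjugating $U_{k-1}$ or $\pi_{k-1}$ by $b\in A_{k-1}$ only conjugates $\pi_k$
by $b^{-2}$ or $b^3$, respectively.

We next define bijections $\theta_k\colon\HC_k\to\Irr(L_k)$. Let
$(s,\ell)\in\HC_0$ and $\xi\in s$. The stabilizer of $\xi$ in $K$ is
$T\rtimes\fS_{e/d(s)}$, and we let $\theta_0(s,\ell)$ be the character of $K$
induced from its linear character $tz\mapsto\xi(t)\sgn(z)^\ell$. By Clifford
theory, $\theta_0$ is well defined and bijective. For $k\geq1$ and
$x\in\{0,1,2\}$ put
\begin{equation}\label{theta}
\theta_k(s,3j+x)=\theta_{k-1}(s,j)\otimes
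\bigl(\sgn^j\cdot\chi^{(3-x,1^x)}\bigr).
\end{equation}
For fixed $j$ the last factor runs once over $\Irr(\fS_3)$, so $\theta_k$ is a
bijection.

\begin{proposition}\label{local}
The maps $\pi_k$, $\theta_k$ and \eqref{wr} define a bijection
$\Omega\to\Irr_{3'}(\NB_G(P))$.
\end{proposition}

\begin{proof}
By the theorems of Clifford and It\^o,
$\Irr_{3'}(\NB_G(P))=\Irr(\NB_G(P)/P')$. Lemmas \ref{norm} and \ref{pi}
identify $\NB_G(P)/P'$ with $G_r\times\prod_kL_k\wr\fS_{a_k}$. Finally,
$\theta_k$ and \eqref{wr} identify $\PC(\HC_k,a_k)$ with
$\Irr(L_k\wr\fS_{a_k})$.
\end{proof}

Let $\Phi\colon\Irr_{3'}(G)\to\Irr_{3'}(\NB_G(P))$ be the composite of the
bijections in Propositions \ref{global} and \ref{local}. For any other Sylow
subgroup $P^x$ we use $\chi\mapsto\Phi(\chi)^x$. This depends only on $P^x$,
because $\NB_G(P)$ fixes its own characters. So the construction is canonical,
and it suffices to verify its properties for $P$.

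\begin{thm}\label{main}
The bijection $\Phi$ commutes with $\Gamma$. For the matrix groups, $F_p$ and
$\tau$ stabilize $P$ and commute with $\Phi$.
\end{thm}

\begin{proof}
Let $\sigma$ be one of these operators. It acts on $\Irr(G_r)$, and on $\HC_k$
by $(s,\ell)\mapsto(s^\sigma,\ell)$, and hence on $\Omega$. The global
bijection commutes with $\sigma$ by \eqref{action}, since cores and quotients
are taken separately at each $s$ and $d(s^\sigma)=d(s)$.

The maps $F_p$ and $\tau$ fix permutation matrices, and raise diagonal
matrices to the power $p$ and $-1$ respectively. So they stabilize $P$ and act
on each factor in Lemma~\ref{norm}. Let them act on $L_k$ by the same power on
$T$, and trivially on $\fS_e\times\fS_3^k$. They then commute with $\pi_k$, by
induction. For every $\sigma$, the definition of $\theta_k$ gives
$\theta_k(s,\ell)^\sigma=\theta_k(s^\sigma,\ell)$. By Section~\ref{wreath},
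the local bijection commutes with $\sigma$ as well.
\end{proof}

\section{Symmetric groups: proofs of Theorems A and B}

Let $V_n$ be the standard $\fS_n$-module of dimension $n-1$. Recall that
$\bigwedge^\ell V_n$ affords the hook character
$\eta_{n,\ell}=\chi^{(n-\ell,1^\ell)}$, for $0\leq\ell<n$.

\subsection{The proof of Theorem B}

In this subsection $p$ is any prime. The characters of $p'$-degree of
$\fS_{p^k}$ are the hook characters. Indeed, the count in Lemma~\ref{degree},
with $p$ in place of $3$, forces a hook of length $p^k$, and conversely
$\binom{p^k-1}{\ell}\equiv\pm1\pmod p$.

Put $b=p^{k-1}$ and $H=\fS_b\wr\fS_p$. If an irreducible character of the base
group is not $H$-invariant, then the length of its orbit is a multinomial
coefficient divisible by $p$. So $\Irr_{p'}(H)$ consists of the $p^k$
characters $\tilde\eta_{b,j}\cdot\eta_{p,x}$.

As an $H$-module, $V_{bp}=V_b^{\oplus p}\oplus V_p$, where $V_p$ is inflated
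from $\fS_p$. Hence
\[
{\textstyle\bigwedge^\ell}V_{bp}=\bigoplus_{j_1+\dots+j_p+x=\ell}
{\textstyle\bigwedge^{j_1}}V_b\otimes\dots\otimes
{\textstyle\bigwedge^{j_p}}V_b\otimes{\textstyle\bigwedge^{x}}V_p,
\]
where $0\leq j_i<b$ and $0\leq x<p$. The summands in which the $j_i$ are not
all equal form an $H$-submodule with no invariant constituent on the base
group. All its irreducible constituents therefore have degree divisible by
$p$. Exactly one summand remains, the one with all $j_i=j$, where $\ell=pj+x$.
Interchanging two exterior factors of degree $j$ introduces the sign $(-1)^j$,
so this summand affords
\begin{equation}\label{star}
\eta_{bp,\,pj+x}^*=\tilde\eta_{b,j}\cdot\sgn^j\cdot\eta_{p,x},
\end{equation}
where $\sgn$ is the sign of $\fS_p$. Multiplication by $\sgn$ permutes the
$\eta_{p,x}$, so the characters \eqref{star} run once over $\Irr_{p'}(H)$. This
proves Theorem~B. \qed

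\subsection{The proof of Theorem A}

Now $G=\fS_n$, and we omit the unique point $s$ of $\Sigma$ from the notation.

\begin{lemma}\label{cube}
The character $\theta_k(\ell)\circ\pi_k$ is a constituent of
$\eta_{3^k,\ell}{\downarrow_{N_k}}$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. Let $k\geq1$, write $\ell=3j+x$ with $0\le x\le 2$,
and let $W$ be a module for $L_{k-1}=\fS_3^{k-1}$ affording $\theta_{k-1}(j)$.
By induction and \eqref{star}, the restriction of $\bigwedge^\ell V_{3^k}$ to
$N_k\leq N_{k-1}\wr\fS_3$ contains
$W^{\otimes3}\otimes\sgn^j\otimes\bigwedge^xV_3$.

Each irreducible $\fS_3$-module has a basis of $C_3$-eigenvectors that $\fS_2$
permutes up to sign. Taking tensor products, we get a basis $B$ of $W$
consisting of $A_{k-1}$-eigenvectors that $U_{k-1}$ permutes up to sign. Take
$(x_1,x_2,x_3;z)\in N_k$ with $\pi_{k-1}(x_i)=y_iu$, and take $v\in B$. Write
$uv=\delta v'$ with $\delta=\pm1$ and $v'\in B$, and let $A_{k-1}$ act on $v'$
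by the character $\omega$. Since $\delta^3=\delta$,
\[
(x_1,x_2,x_3;z)\,v^{\otimes3}=\delta\,\omega(y_1y_2y_3)\,(v')^{\otimes3},
\qquad
(y_1y_2y_3u)\,v=\delta\,\omega(y_1y_2y_3)\,v'.
\]
So the vectors $v^{\otimes3}$ with $v\in B$ span an $N_k$-submodule of
$W^{\otimes3}$ affording $(\theta_{k-1}(j)\otimes1)\circ\pi_k$. The lemma now
follows from \eqref{theta}.
\end{proof}

Suppose that every $a_k\leq1$, and let $\chi^\lam\in\Irr_{3'}(\fS_n)$. For
each $k$ with $a_k=1$, the quotient $\mu_k$ is a single box, say in component
$\ell_k$. With products taken over these $k$, we have
$\NB_G(P)=\prod N_k\leq\prod\fS_{3^k}$ and
$\Phi(\chi^\lam)=\bigotimes\theta_k(\ell_k)\circ\pi_k$. Lemma~\ref{rim},
applied to each $\lam_{k+1}$ and its core $\lam_k$, shows that $\chi^\lam$
lies over $\bigotimes\eta_{3^k,\ell_k}$. By Lemma~\ref{cube}, it lies over
$\Phi(\chi^\lam)$.

In view of Theorem~\ref{main}, it only remains to consider non-inner
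automorphisms. So let $n=6$ and $N=\NB_G(P)=\fS_3\wr\fS_2$. The transpositions
in $N$ form one $N$-class, and so do the triple transpositions. Let $t$ and
$t'$ be representatives. The definitions give the following values for
$\varphi=\Phi(\chi^\lam)$.
\[
\begin{array}{c|ccc|cc|cc|cc}
\lam&(6)&(1^6)&(3,2,1)&(4,1^2)&(3,1^3)&(5,1)&(2^3)&(2,1^4)&(3^2)\\ \hline
\varphi(1) &1& 1&2& 1& 1& 4& 4&4&4\\
\varphi(t) &1&-1&0&-1& 1& 0&-2&0&2\\
\varphi(t')&1&-1&0& 1&-1&-2& 0&2&0
\end{array}
\]
A non-inner automorphism stabilizing $P$ interchanges the classes of $t$ and
$t'$. It therefore fixes the first three characters $\varphi$ and swaps the
others in the pairs shown. By the character table of $\fS_6$, it acts in the
same way on the $\chi^\lam$. This proves Theorem~A. \qed

\begin{remark}
The hypothesis on the digits in Theorem~A cannot be omitted. For $n=6$, any
equivariant bijection sends $\chi^{(3,2,1)}$ to one of the first three
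characters in the table, and these are trivial on $P$. But $\chi^{(3,2,1)}$
has degree $16$ and value $-2$ on the eight non-identity elements of $P$, so
it has no trivial constituent on $P$.
\end{remark}

\section{Proofs of Theorem C and Corollary D}

By Section~\ref{model}, the change of coordinates does not alter the group
$\mathrm{Inn}(G)\langle F_p,\tau\rangle$. In the new coordinates $F_p$ and
$\tau$ stabilize $P$. The stabilizer of $P$ in this group is therefore
generated by $F_p$, $\tau$ and conjugations by elements of $\NB_G(P)$. These
conjugations act trivially on both sets of characters, so Theorem~C follows
from Theorem~\ref{main}.

Since $\Phi$ is a $\Gamma$-equivariant bijection, $\chi$ and $\Phi(\chi)$ have
the same stabilizer in $\Gamma$, and hence the same field of values. This is
Corollary~D. \qed

\end{document}
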